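\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z} \def\TT{\mathcal T}

\title{Poly-freeness of Artin groups across edges with large labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a pure Artin group is poly-free if and only if this holds for each
connected component of the graph formed by the edges labelled at most $6$.
When it does, the Artin group is virtually poly-free.
\end{abstract}

\maketitle

\section{Introduction}

Pure braid groups can be taken apart one strand at a time, and each step has a free
kernel. Bestvina \cite{Bes} asked whether every Artin group has a subgroup of finite
index with a similar structure. So far the question has been approached one family at
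a time, by methods which depend on the family: fibrations, normal forms, or splittings
as graphs of free groups.

The aim of this paper is a combination theorem which puts no restriction on the groups
being combined (see Theorem \ref{Main}). Divide the standard generators of an Artin
group $A$ into parts, so that any two generators in different parts have label at least
$7$. We show that the pure Artin group of $A$ is poly-free if and only if the pure Artin
group of each part is, and that $A$ is then virtually poly-free. Inside a part, the labels
and the dimension are arbitrary. Thus Bestvina's question, asked for pure Artin groups,
reduces to the graphs that are connected by their edges labelled at most $6$.

We call a group $G$ \emph{poly-free of length at most $n$} if it has a subnormal series
\[
1=G_0\unlhd G_1\unlhd\cdots\unlhd G_n=G
\]
whose factors are free groups, of any rank. Pure Artin groups of types $A_n$, $B_n$,
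$D_n$ and $I_2(m)$ are poly-free by Brieskorn \cite{Bri}. Right-angled Artin groups are
poly-free by Duchamp--Krob, Howie and Hermiller--\v Suni\'c (see \cite{HS}).
Blasco-Garc\'ia, Mart\'inez-P\'erez and Paris \cite{BMP} extended this to even Artin
groups of FC type (see also Wu \cite{Wu}), and Blasco-Garc\'ia \cite{Bla} proved it for
large even Artin groups. Any of these groups can serve as a part in our theorem.
The closest results involving odd labels are those of Wu--Ye \cite{WY} and
Jankiewicz--Schreve \cite{JS}. They prove virtual poly-freeness for most Artin groups on
three generators, and for some other groups of dimension two.

Graphs divided in this way, with $4$ in place of $7$, define the relatively extra-large
Artin groups of Juh\'asz \cite{Juh}. Their $K(\pi,1)$ conjecture was studied by
Goldman \cite{Gol}. Such a group need not split visibly over its parts, since its graph
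may be complete, and odd labels rule out the obvious retractions onto the parts.

As in \cite{BMP}, we produce a normal subgroup whose structure and quotient we can both
describe, but we do not obtain it from a retraction. We collapse the pure Artin group of
each part to $\Z$, and we kill the centre of each pure dihedral group joining two parts.
The quotient turns out to be free, and the kernel turns out to be a free product of the
subgroups that were killed. Both facts come from one ordering of the parabolic cosets of
the Coxeter group, in which each coset meets the previous ones in very few edges. This is
a small cancellation phenomenon, in the tradition of Appel--Schupp \cite{AS}.

In Section \ref{Sec4} we give two more applications: a version of the theorem for parts
that are only virtually poly-free, and a subgroup theorem of Kurosh type.
We do not settle Bestvina's question in general. Our results say nothing when the edges
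labelled at most $6$ form a connected graph, as for the types $E_6$, $E_7$, $E_8$.
We also do not know whether the bound $7$ can be lowered.

\section{Preliminaries}\label{Sec2}

\subsection{Artin groups and Coxeter groups}

Let $(m_{s,t})$ be a Coxeter matrix over a finite set $S$. Its graph $\Gamma$ has vertex
set $S$, and an edge labelled $m_{s,t}$ between $s\neq t$ whenever $m_{s,t}<\infty$.
Write $\Pi(s,t:j)$ for the alternating word $sts\cdots$ of length $j$. The \emph{Artin
group} $A$ is generated by $S$, with one relation
$\Pi(s,t:m_{s,t})=\Pi(t,s:m_{s,t})$ for each edge. Adding the relations $s^2=1$ gives the
\emph{Coxeter group} $W$. The \emph{pure Artin group} $P$ is the kernel of $A\to W$.

For $T\subset S$, let $A_T$ and $W_T$ be the subgroups generated by $T$, and set
$P_T=P\cap A_T$. These are the Artin group, the Coxeter group and the pure Artin group of
the full subgraph on $T$ (van der Lek \cite{Lek}, Humphreys \cite{Hum}). The
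\emph{degree} is the homomorphism $A\to\Z$ sending each generator to $1$.

Let $\ell$ be the word length on $W$. A \emph{descent} of $g\in W$ is a generator $s$
with $\ell(gs)<\ell(g)$. We use the following standard facts (see \cite{BB,Hum}).
A coset $R=gW_T$ has a unique element $w$ of minimal length. It is the only element of
$R$ with no descent in $T$, and $\ell(wx)=\ell(w)+\ell(x)$ for all $x\in W_T$. We set
$d(R)=\ell(w)$. If $u\neq r$ are two descents of $g$, then $m_{u,r}<\infty$ and $g$ is the
longest element of $gW_{\{u,r\}}$. In particular, $r$ is a descent of $gu$.

Set $c_{s,t}=\cos(\pi/m_{s,t})$ for $s\neq t$, with $c_{s,t}=1$ if $m_{s,t}=\infty$. The
group $W$ acts on the real vector space with basis $(\alpha_s)_{s\in S}$ by
$s(v)=v-2\langle v,\alpha_s\rangle\alpha_s$, where
$\langle\alpha_s,\alpha_s\rangle=1$ and $\langle\alpha_s,\alpha_t\rangle=-c_{s,t}$.
A non-zero vector is \emph{positive} if its coordinates are all $\ge0$, and
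\emph{negative} if its opposite is positive. The vector $g\alpha_s$ is negative if $s$ is
a descent of $g$, and positive otherwise.

The next observation is familiar from the theory of imaginary roots.

\begin{lem}\label{Cone}
Let $\omega$ be a positive vector such that $\langle\omega,\alpha_s\rangle\le0$ for all
$s\in S$. Then $h\omega$ is positive for all $h\in W$.
\end{lem}

\begin{proof}
If $h=h's$ and $\ell(h)>\ell(h')$, then
$h\omega=h'\omega-2\langle\omega,\alpha_s\rangle h'\alpha_s$, and $h'\alpha_s$ is
positive. The lemma follows by induction on $\ell(h)$.
\end{proof}

Subgroups of poly-free groups are poly-free, with no increase in length, and an extension
of a poly-free group by a poly-free group is poly-free. We also need two further facts.

\begin{prop}\label{Facts}
\begin{itemize}
\item[(1)] A free product of any family of poly-free groups of length at most $n$ is
poly-free of length at most $n$.
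\item[(2)] The group $W$ is virtually poly-free.
\end{itemize}
\end{prop}

Part (1) is \cite[Lemma 2.5]{Wu}. For Part (2), Haglund--Wise \cite{HW} show that a
subgroup of finite index in $W$ embeds in a finitely generated right-angled Artin group,
and such groups are poly-free.

\subsection{A gluing lemma}

Fix a set $V$. If $Z$ is a $2$-complex whose vertices lie in $V$, we denote by $\pi(Z)$
the groupoid with object set $V$ which is generated by the edges of $Z$, with one relation
for each $2$-cell. Its vertex groups are the fundamental groups of the components of $Z$.
We denote by $F(B)$ the free groupoid on a set $B$ of edges. All free products of
groupoids are taken over the object set $V$, and a group placed at one vertex is viewed as
a groupoid over $V$.

We recall three standard facts (see Higgins \cite{Hig}). A free factor of a groupoid
embeds in it. The vertex groups of a free groupoid are free. If a connected groupoid is
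the free product of a free groupoid and of groups $H_\alpha$ placed at vertices, then each
of its vertex groups is the free product of a free group and of one conjugate of each
$H_\alpha$.

\begin{lem}\label{Glue}
Let $Z$ be a $2$-complex with vertex set $V$ which is the union of subcomplexes
$Z_1,Z_2,\dots$, no two of which share a $2$-cell. Let $E_n$ be the set of edges of $Z_n$
that lie in some $Z_j$ with $j<n$. Assume that, for each $n$,
\[
\pi(Z_n)=F(B_n)*H_n\,,
\]
where $B_n$ is a set of edges of $Z_n$ containing $E_n$, and $H_n$ is a groupoid. Then
$\pi(Z)$ is the free product of all the $F(B_n\setminus E_n)$ and all the $H_n$.
\end{lem}

\begin{proof}
Set $Z'=Z_1\cup\dots\cup Z_{n-1}$. Comparing presentations shows that $\pi(Z'\cup Z_n)$ is
the pushout of $\pi(Z')\leftarrow F(E_n)\to\pi(Z_n)$. Since
$\pi(Z_n)=F(E_n)*F(B_n\setminus E_n)*H_n$, this pushout is
$\pi(Z')*F(B_n\setminus E_n)*H_n$. Now use induction and pass to the direct limit.
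\end{proof}

\subsection{Pure Artin groups on two generators}\label{Dih}

Let $T=\{s,t\}$ with $m=m_{s,t}<\infty$. For $1\le i\le m$, let $u_i$ be the $i$-th letter
of $\Pi(s,t:m)$, and set
\[
a_i=(u_1\cdots u_{i-1})\,u_i^2\,(u_1\cdots u_{i-1})^{-1}.
\]
The product $a_m\cdots a_1$ equals $(st)^m$, which is central in $A_T$. The group $P_T$ is
the fundamental group of the complement of $m$ lines through the origin of $\mathbb C^2$,
and it has the classical presentation
\[
P_T=\langle a_1,\dots,a_m\mid a_m\cdots a_1\text{ is central}\rangle
\]
(see \cite{Bri,Ran}). We will use it in the following form.

\begin{lem}\label{Pencil}
The group $P_T/\langle(st)^m\rangle$ is free with basis $a_1,\dots,a_{m-1}$.
\end{lem}

\section{Poly-freeness of pure Artin groups}\label{Sec3}

From now on we fix a partition $S=S_1\sqcup\dots\sqcup S_k$ such that
\begin{equation}\label{Hyp}
m_{s,t}\ge7\quad\text{whenever $s$ and $t$ lie in different parts.}
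\end{equation}
The value $\infty$ is allowed. The finest such partition is given by the connected
components of the graph on $S$ formed by the edges of $\Gamma$ labelled at most $6$.

A \emph{mixed pair} is an edge $\{s,t\}$ of $\Gamma$ whose ends lie in different parts.
Let $\TT$ be the set of all parts and all mixed pairs. For $T\in\TT$ we define a subgroup
$K_T$ of $P_T$ as follows.
\begin{itemize}
\item If $T$ is a part, then $K_T$ is the set of elements of degree $0$ in $P_T$.
\item If $T=\{s,t\}$ is a mixed pair, then $K_T=\langle(st)^{m_{s,t}}\rangle$.
\end{itemize}
In both cases $K_T$ is normal in $A_T$. Let $N$ be the normal closure in $A$ of all the
$K_T$. It is contained in $P$. Theorem \ref{Main} will be deduced from the following.

\begin{prop}\label{Structure}
\begin{itemize}
\item[(1)] The group $P/N$ is free.
\item[(2)] We have $N\cap P_T=K_T$ for all $T\in\TT$.
\item[(3)] The group $N$ is a free product of a free group and of conjugates in $A$ of the
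groups $K_T$, $T\in\TT$.
\end{itemize}
\end{prop}

We first work in the Coxeter group, where we need two restrictions on descents.

\begin{lem}\label{Desc1}
Let $r,s,t$ be distinct generators with $m_{t,s}\ge4$ and $m_{t,r}\ge4$, and let $h\in W$.
Neither of the following can occur.
\begin{itemize}
\item[(a)] $t$ is not a descent of $h$, $s$ is a descent of $h$, and $r$ is a descent of
$ht$.
\item[(b)] $t$ is a descent of both $hs$ and $hr$.
\end{itemize}
\end{lem}

\begin{proof}
Set $c=c_{t,s}$, $c'=c_{t,r}$ and $\omega=\alpha_t+c\,\alpha_s+c'\alpha_r$. Since
$c^2\ge\frac12$ and $c'^2\ge\frac12$, we have
\[
\langle\omega,\alpha_t\rangle=1-c^2-c'^2\le0,\qquad
\langle\omega,\alpha_s\rangle=-c'c_{r,s}\le0,\qquad
\langle\omega,\alpha_r\rangle=-c\,c_{r,s}\le0.
\]
The products with the other basis vectors are also $\le0$. So $h\omega$ is positive, by
Lemma \ref{Cone}. On the other hand, $t\alpha_r=\alpha_r+2c'\alpha_t$,
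$s\alpha_t=\alpha_t+2c\,\alpha_s$ and $r\alpha_t=\alpha_t+2c'\alpha_r$, hence
\[
h\omega=(1-2c'^2)\,h\alpha_t+c\,h\alpha_s+c'\,ht\alpha_r
=\tfrac12\,hs\alpha_t+\tfrac12\,hr\alpha_t\,.
\]
In case (a) the first expression is negative, and in case (b) the second one is.
\end{proof}

\begin{lem}\label{Desc2}
Let $T$ be a mixed pair, and let $w$ be the minimal element of $wW_T$. Let $x\in W_T$ be
different from $1$ and from the longest element, and let $u$ be the last letter of its
reduced word.
\begin{itemize}
\item[(1)] If $\ell(x)\ge2$, then all descents of $wx$ lie in the part containing $u$.
\item[(2)] If $\ell(x)\ge3$, then $u$ is the only descent of $wx$.
\end{itemize}
\end{lem}

\begin{proof}
Write $T=\{u,v\}$ and $g=wx$. Note that $u$ is a descent of $g$ and $v$ is not.

For (1), suppose that $g$ has a descent $r$ outside the part of $u$. Then $u,v,r$ are
distinct, and $m_{u,v},m_{u,r}\ge7$. Set $h=gu$. Then $u$ is not a descent of $h$, $v$ is a
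descent of $h$ because $\ell(x)\ge2$, and $r$ is a descent of $hu$. This contradicts
Lemma \ref{Desc1}\,(a).

For (2), suppose that $g$ has a descent $r\neq u$. By (1), $r$ lies in the part of $u$.
Since $u$ and $r$ are both descents of $g$, the generator $r$ is a descent of $gu=w(xu)$.
But $xu$ has length at least $2$ and ends with $v$. By (1) again, $r$ lies in the part of
$v$, which is a contradiction.
\end{proof}

Let $\mathcal C$ be the Cayley graph of $W$. Its edges are the sets $\{g,gs\}$ with
$g\in W$ and $s\in S$. A \emph{piece} is a coset $R=gW_T$ with $T\in\TT$, together with its
edges labelled in $T$. We call it a \emph{block} if $T$ is a part, and a \emph{polygon} if
$T$ is a mixed pair. Each edge of $\mathcal C$ lies in exactly one block. A block and a
polygon have at most one common edge, since a part contains at most one element of a mixed
pair.

A polygon $R$ with label $m$ is a cycle of length $2m$. Let $w$ be its minimal element.
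The \emph{base} of $R$ is the path of six edges of $R$ whose midpoint is $w$. The other
edges of $R$ are its \emph{high edges}. They are the edges $\{wx,wxv\}$ with $x\in W_T$,
$v\in T$ and $3\le\ell(x)<\ell(xv)$.

\begin{lem}\label{High}
\begin{itemize}
\item[(1)] Let $e$ be a high edge of a polygon $R$, and let $R'\neq R$ be a piece containing
$e$. Then the shorter end of $e$ is the minimal element of $R'$. In particular,
$d(R')\ge d(R)+3$.
\item[(2)] A block contains at most one edge which is a high edge of some polygon.
\end{itemize}
\end{lem}

\begin{proof}
(1) Write $e=\{g,gv\}$ with $\ell(g)<\ell(gv)$, and $R=gW_{\{u,v\}}$. By
Lemma \ref{Desc2}\,(2), $u$ is the only descent of $g$. We have $R'=gW_{T'}$, where
$T'\in\TT$ contains $v$. The only member of $\TT$ containing both $u$ and $v$ is
$\{u,v\}$, so $u\notin T'$. Hence $g$ is minimal in $R'$.

(2) Suppose that a block contains two such edges. By (1), they are of the form $\{g,gv\}$
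and $\{g,gv'\}$, where $g$ is the minimal element of the block and $v\neq v'$. As above,
$g$ has a unique descent $u$, and the two polygons are $gW_{\{u,v\}}$ and
$gW_{\{u,v'\}}$. Since both edges are high, $g$ has a reduced word ending with $uvu$ and
another one ending with $uv'u$. Set $h=gu$. Then $u$ is a descent of both $hv$ and $hv'$.
This contradicts Lemma \ref{Desc1}\,(b).
\end{proof}

Given an enumeration $R_1,R_2,\dots$ of the pieces, we call an edge of $R_n$ \emph{old} if
it lies in some $R_j$ with $j<n$. The enumeration is \emph{admissible} if every block has at
most one old edge, and the old edges of every polygon lie in its base.

\begin{lem}\label{Order}
For every $T\in\TT$ there is an admissible enumeration with $R_1=W_T$.
\end{lem}

\begin{proof}
Set $\nu(W_T)=-1$. For every other piece $R$, set $\nu(R)=d(R)$ if $R$ is a block, and
$\nu(R)=d(R)+\frac52$ if $R$ is a polygon. Each value is taken finitely many times, so we
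can enumerate the pieces in such a way that $\nu$ is non-decreasing.

Let $e$ be a high edge of a polygon $R$, and let $R'$ be another piece containing $e$. By
Lemma \ref{High}\,(1), $d(R')\ge d(R)+3$. Hence $R'\neq W_T$ and $\nu(R')>\nu(R)$. So $e$
is not an old edge of $R$.

Now let $R$ be a block, and let $e$ be an old edge of $R$. Then $e$ lies in a polygon $R'$
which comes before $R$. Suppose first that $e$ is in the base of $R'$. Then
$d(R)\le d(R')+2$, and this is compatible with the order only if $R'=W_T$. In that case
$d(R)\le2$, so $R$ contains no high edge, by Lemma \ref{High}\,(1). Therefore every old edge
of $R$ lies in $W_T$, and there is only one such edge. In the remaining case all old edges of
$R$ are high edges of polygons, and Lemma \ref{High}\,(2) applies.
\end{proof}

We now return to the Artin group. Let $X$ be the cover of the presentation complex of $A$
corresponding to $P$. Its vertex set is $W$. Over each edge $\{g,gs\}$ of $\mathcal C$ it has
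two edges labelled $s$, one from $g$ to $gs$ and one from $gs$ to $g$. It has one $2$-cell
for each vertex of $X$ and each edge of $\Gamma$.

For a piece $R=gW_T$, let $X_R$ be the subcomplex with vertex set $R$ whose edges and
$2$-cells involve only generators in $T$. It is a copy of the analogous cover for $A_T$.
Reading labels identifies its fundamental group, at any vertex, with $P_T$. The map
$\pi_1(X_R)\to P$ is injective, and its image is a conjugate of $P_T$ in $A$. Each edge of
$\Gamma$ lies in exactly one member of $\TT$. Hence the $X_R$ cover $X$, and no two of them
share a $2$-cell.

Attach discs to $X_R$ along loops which kill exactly $K_T$, and call the result $X_R^+$.
The choice of base vertex is irrelevant because $K_T$ is normal in $A_T$. Let $X^+$ be the
complex obtained from $X$ by attaching all these discs, for all pieces. Then
\[
\pi_1(X_R^+)=P_T/K_T\qquad\text{and}\qquad\pi_1(X^+)=P/N .
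\]

\begin{lem}\label{Local}
Let $R$ be a piece. Let $D$ be a set of at most one edge of $R$ if $R$ is a block, and a
subset of a path of six edges of $R$ if $R$ is a polygon. Then $\pi(X_R^+)=F(B)$ for some set
$B$ of edges of $X_R$ which contains both edges over each element of $D$.
\end{lem}

\begin{proof}
It suffices to find such a set $B$ which forms a connected graph on $R$, and whose
fundamental group maps isomorphically to $\pi_1(X_R^+)$.

Let $R$ be a block. We may assume that $D$ consists of one edge, labelled $s$. Elements of
$P_T$ have even degree, so $P_T/K_T$ is infinite cyclic, generated by $s^2$. Take a spanning
tree of $X_R$ containing one of the two edges over $D$, and add the other one.

Let $R$ be a polygon with label $m$. Number its vertices cyclically
$v_0,\dots,v_{2m-1}$, so that the given path is $v_0,\dots,v_6$. Let $e_i$ be the edge of $X_R$
from $v_{i-1}$ to $v_i$, and let $f_i$ be the edge from $v_i$ to $v_{i-1}$. Set
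\[
B=\{e_1,\dots,e_{2m-1},f_1,\dots,f_{m-1}\}.
\]
Since $m\ge7$, this set contains the edges over $D$. The fundamental group of $B$ at $v_0$ is
freely generated by the loops $(e_1\cdots e_{i-1})\,e_if_i\,(e_1\cdots e_{i-1})^{-1}$, for
$1\le i\le m-1$. Their labels are the elements $a_1,\dots,a_{m-1}$ of Subsection \ref{Dih},
where $s$ is the label of $e_1$. So Lemma \ref{Pencil} completes the proof.
\end{proof}

\begin{lem}\label{Quot}
The group $P/N$ is free, and $N\cap P_T=K_T$ for all $T\in\TT$.
\end{lem}

\begin{proof}
Let $T\in\TT$, and take an admissible enumeration with $R_1=W_T$. Set $Z_n=X_{R_n}^+$. The set
$E_n$ of Lemma \ref{Glue} consists of the edges over the old edges of $R_n$. By
Lemma \ref{Local}, $\pi(Z_n)=F(B_n)$ for some $B_n\supset E_n$. Lemma \ref{Glue} then shows
that $\pi(X^+)$ is a free groupoid. Hence $P/N$ is free.

Moreover, $E_1$ is empty, so $\pi(Z_1)$ is a free factor of $\pi(X^+)$. Therefore
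$P_T/K_T\to P/N$ is injective.
\end{proof}

The same enumerations describe a large class of subgroups of $P$.

\begin{lem}\label{Sub}
Let $G$ be a subgroup of $P$ such that $G\cap gP_Tg^{-1}\subset gK_Tg^{-1}$ for every mixed pair
$T$ and every $g\in A$. Then $G$ is a free product of a free group and of subgroups of the form
$G\cap gP_Tg^{-1}$, with $T\in\TT$ and $g\in A$.
\end{lem}

\begin{proof}
Fix an admissible enumeration, and let $p\colon Z\to X$ be the connected cover corresponding to
$G$. Set $Z_n=p^{-1}(X_{R_n})$. Let $Y_n$ be the graph formed by the edges of $X$ over the old
edges of $R_n$. We claim that $p^{-1}(Y_n)$ is a forest.

Let $Y$ be a component of $Y_n$. It lies over a path of at most six edges in some polygon $R$.
Indeed, if $R_n$ is a polygon we take $R=R_n$, and if $R_n$ is a block we take an earlier polygon
containing its old edge. Let $T$ be the mixed pair of $R$. By Lemma \ref{Local}, the composition
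\[
\pi_1(Y)\longrightarrow\pi_1(X_R)=P_T\longrightarrow P_T/K_T
\]
is injective. So a non-trivial loop in $Y$, joined to the base point by any path, represents an
element of $gP_Tg^{-1}\setminus gK_Tg^{-1}$ for some $g\in A$. Such an element is not in $G$,
hence the loop has no closed lift to $Z$. This proves the claim.

The edges of $p^{-1}(Y_n)$ form the set $E_n$ of Lemma \ref{Glue}. Extend this forest to a maximal
forest $B_n$ of $Z_n$. Then $\pi(Z_n)=F(B_n)*H_n$, where $H_n$ is the free product of the
fundamental groups of the components of $Z_n$, each placed at one vertex. By Lemma \ref{Glue},
$G=\pi_1(Z)$ is a free product of a free group and of conjugates of these fundamental groups. Each
such conjugate has the form $G\cap gP_Tg^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Structure}]
Parts (1) and (2) are Lemma \ref{Quot}. Since $N$ is normal in $A$, Part (2) gives
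$N\cap gP_Tg^{-1}=gK_Tg^{-1}$ for all $T\in\TT$ and $g\in A$. Part (3) now follows from
Lemma \ref{Sub} applied to $G=N$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{Main}
Let $A$ be an Artin group with standard generating set $S=S_1\sqcup\dots\sqcup S_k$, and assume that
$m_{s,t}\ge7$ whenever $s$ and $t$ lie in different parts.
\begin{itemize}
\item[(1)] The pure Artin group $P$ is poly-free if and only if $P_{S_1},\dots,P_{S_k}$ are poly-free.
\item[(2)] If each $P_{S_i}$ has length at most $n$, then $P$ has length at most $n+1$, and $A$ is
virtually poly-free.
\end{itemize}
\end{thm}

\begin{proof}
If $P$ is poly-free, then so are its subgroups $P_{S_i}$. Conversely, assume that each $P_{S_i}$ is
poly-free of length at most $n$. Note that $n\ge1$. Every $K_T$ is either infinite cyclic or a
subgroup of some $P_{S_i}$. By Propositions \ref{Structure}\,(3) and \ref{Facts}\,(1), $N$ is poly-free
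of length at most $n$. Since $P/N$ is free, $P$ is poly-free of length at most $n+1$.

Finally, let $W'$ be a poly-free subgroup of finite index in $W$. Its preimage in $A$ has finite index
and is an extension of $W'$ by $P$. Hence it is poly-free.
\end{proof}

\begin{cor}\label{Examples}
Assume \eqref{Hyp}, and assume that each $A_{S_i}$ is a direct product of standard parabolic subgroups,
each of which is of type $A_n$, $B_n$, $D_n$ or $I_2(m)$, or even of FC type, or large and even. Then
$P$ is poly-free and $A$ is virtually poly-free. If all labels of $\Gamma$ are at least $7$, then $P$ is
free-by-free.
\end{cor}

\begin{proof}
The groups $P_{S_i}$ are poly-free by \cite{Bri,BMP,Bla}. For the last statement, take the partition
into singletons and $n=1$.
\end{proof}

\begin{rem}
The word ``virtually'' cannot be removed. Take two copies of the graph of the braid group on five
strands, and join each vertex of the first copy to each vertex of the second by an edge labelled $7$.
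The resulting Artin group is not even, not of FC type, and not two-dimensional. Its pure Artin group is
poly-free of length at most $5$. The group itself is not poly-free, because the commutator subgroup of
the braid group on five strands is non-trivial and perfect \cite{GL}.
\end{rem}

\section{Finite index subgroups and free subgroups}\label{Sec4}

We keep the assumption \eqref{Hyp}. For some Artin groups, such as those in \cite{WY,JS}, the
literature provides a poly-free subgroup of finite index which is not required to contain the pure
Artin group. These groups can also be used as parts, provided they are attached by even labels.

\begin{thm}\label{Virtual}
Assume that, for each $i$, either $P_{S_i}$ is poly-free, or $A_{S_i}$ is virtually poly-free and every
mixed pair meeting $S_i$ has an even label. Then $A$ is virtually poly-free. In particular, if all mixed
pairs have even labels, then $A$ is virtually poly-free if and only if every $A_{S_i}$ is.
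\end{thm}

\begin{proof}
Let $I$ be the set of indices $i$ for which $P_{S_i}$ is not poly-free. For $i\in I$, the evenness
assumption gives a retraction $\rho_i\colon A\to A_{S_i}$ which kills $S\setminus S_i$. Choose poly-free
normal subgroups of finite index $L_i\unlhd A_{S_i}$, for $i\in I$, and $W'\unlhd W$. Let $A'$ be the
intersection of the preimage of $W'$ with all the $\rho_i^{-1}(L_i)$. It is a normal subgroup of finite
index in $A$, and $A'\cap A_{S_i}\subset L_i$ for $i\in I$.

Consider the series
\[
A'\cap N\ \unlhd\ A'\cap P\ \unlhd\ A'.
\]
The top quotient embeds in $W'$, and the middle one embeds in the free group $P/N$. By Lemma \ref{Sub},
$A'\cap N$ is a free product of a free group and of conjugates of the groups $A'\cap K_T$. Each
$A'\cap K_T$ is cyclic, or lies in some $L_i$, or lies in some $P_{S_i}$ with $i\notin I$. So these
finitely many groups are poly-free, and $A'\cap N$ is poly-free by Proposition \ref{Facts}\,(1). Hence
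$A'$ is poly-free.
\end{proof}

Kim--Koberda \cite[Theorem 53]{KK} proved that purely loxodromic subgroups of right-angled Artin groups
are free. Lemma \ref{Sub} gives a relative statement of the same kind.

\begin{thm}\label{Kurosh}
Let $G$ be a subgroup of $P$ which meets trivially every conjugate of $A_T$, for every mixed pair $T$.
Then $G$ is a free product of a free group and of subgroups of the form $G\cap gA_{S_i}g^{-1}$, with
$g\in A$. In particular, if $G$ also meets trivially every conjugate of every $A_{S_i}$, then $G$ is
free.
\end{thm}

\begin{proof}
Since $P$ is normal in $A$, we have $G\cap gA_Tg^{-1}=G\cap gP_Tg^{-1}$ for all $T\subset S$ and
$g\in A$. So Lemma \ref{Sub} applies, and the free factors coming from mixed pairs are trivial.
\end{proof}

\end{document}
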